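\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem*{bigtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\tr}{tr}

\title{Classicality of overconvergent modular forms\\ of arbitrary finite slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We express the multiplicity of a finite slope system of Hecke eigenvalues in classical cusp forms as an alternating sum of its multiplicities in overconvergent cusp forms. The formula holds on Hilbert--Siegel and unitary varieties when the Galois representation is irreducible, and for all systems on Kottwitz's simple varieties. It replaces the small slope hypothesis of the classicality theorem by the absence of companion forms. For Siegel threefolds and compact ball quotients, we deduce that the non-classical forms are counted exactly by the image of the operator $\theta$. A counterexample in genus two shows that irreducibility cannot be omitted.
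\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Coleman's paper \cite{Co} contains two results on overconvergent forms of weight $k\geq2$ on the modular curve. The first says that an eigenform for $U_p$ of slope less than $k-1$ is classical. The second has no slope hypothesis: it compares classical forms with the cokernel of the operator $\theta^{k-1}$, which goes from weight $2-k$ to weight $k$. The failure of classicality is thus measured by forms of weight $2-k$, and the bound $k-1$ appears because the image of $\theta^{k-1}$ has no smaller slope.

The first result has been widely generalized. Using the analytic continuation method of Buzzard \cite{Bu} and Kassaei \cite{Ka}, Bijakowski \cite{Bi} proved it for PEL varieties of type (A) or (C), unramified at $p$ and with non-empty ordinary locus; see also \cite{BPS}. For Siegel forms of genus $g$ his condition is $v(a_p)<k_g-g(g+1)/2$. Boxer and Pilloni \cite{BP} treated varieties of abelian type, and reached $v(a_p)<k_g-g$ for Siegel cusp forms, a bound which they expect to be optimal. Criteria of another kind, using $p$-adic Hodge theory, are due to Pan \cite{Pa}, Jiang \cite{Ji} and Boxer--Calegari--Gee--Pilloni \cite{BCGP}, and to Breuil--Hellmann--Schraen \cite{BHS} for definite unitary groups.

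Less is known about the second result. Tian and Xiao \cite{TX} extended it to Hilbert modular forms. Johansson \cite{Jo2} computed the Euler characteristic of the corresponding complex on Harris--Taylor varieties. In his work on quaternionic varieties \cite{Jo1}, he suggested that every overconvergent eigenform outside the image of $\theta$ might be classical. These papers are the closest to ours, and they rest on a description of the special fibre.

We keep the setting of \cite{Bi}, and compute the failure of classicality in every finite slope. Let $S_\kappa\subset S_\kappa^\dagger$ be the classical and overconvergent cusp forms of weight $\kappa$. We assume $\kappa$ regular: $k_g\geq g+1$ at each real place in type (C), and $k_a+l_b\geq a+b$ at each indefinite place in type (A). Faltings's dual BGG complex attaches to $\kappa$ weights $w\bullet\kappa$, indexed by a subset $W^M$ of the Weyl group. For the modular curve they are $k$ and $2-k$. In genus two they are
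\[(k_1,k_2),\qquad(k_1,4-k_2),\qquad(k_2-1,3-k_1),\qquad(3-k_2,3-k_1).\]
Hecke operators are normalized so as to commute with the differentials of this complex. If $x$ is a finite slope system of eigenvalues, a subscript $x$ denotes the generalized eigenspace. A \emph{companion} of $x$ is a non-zero element of $S^\dagger_{w\bullet\kappa,x}$ with $w\neq1$.

\begin{bigtheo}
Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $X$ is a Hilbert--Siegel variety, or the unitary variety of a hermitian space over a CM field, and the Galois representation attached to $x$ is irreducible.
\item[(b)] $X$ is one of Kottwitz's simple varieties of type (A), $k_a+l_b>a+b$ at each indefinite place, and $x$ is arbitrary.
\end{itemize}
Then
\begin{equation}\label{star}
\dim S_{\kappa,x}=\sum_{w\in W^M}(-1)^{\ell(w)}\dim S^\dagger_{w\bullet\kappa,x}.\tag{$*$}
\end{equation}
In particular, if $x$ has no companion, every form in $S^\dagger_{\kappa,x}$ is classical, whatever its slope.
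\end{bigtheo}

Theorems \ref{theoC} and \ref{theoA} specify the Hecke operators used. A system satisfying the slope bound of \cite{Bi}, or the bound $k_g-g$, has no companion (Proposition \ref{slope}). Formula \eqref{star} applies as well when companions exist, and then gives the exact dimension of $S^\dagger_{\kappa,x}/S_{\kappa,x}$.

Here is the method. We add $j!$ times the weight of $\det\omega$ to a given weight and let $j$ grow. By the small slope theorem, overconvergent forms are then the limit of classical forms. The Euler characteristic of Betti cohomology has a limit too, and the Weyl character formula shows that these limits satisfy the analogue of \eqref{star}. Finally, in the absence of endoscopy, holomorphic forms make up a fixed fraction of Betti cohomology. The use of $p$-adic limits of traces goes back to Koike \cite{Koi}, and the comparison of weights by the Hasse invariant to Coleman \cite{Co2}. The Betti identity is an elementary parabolic version of a formula of Urban \cite{Ur}.

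Combining \eqref{star} with a Lefschetz theorem for the non-ordinary locus, we obtain in two cases the exact analogue of Coleman's second result. Let $\theta$ be the last differential of the BGG complex.

\begin{bigtheo}
Let $X$ be a Siegel threefold of level $\Gamma_0(p)$ at $p$, and let $x$ have irreducible Galois representation. Then
\[\dim S^\dagger_{\kappa,x}/S_{\kappa,x}=\dim\theta\bigl(S^\dagger_{(k_1,4-k_2),x}\bigr).\]
Hence all forms in $S^\dagger_{\kappa,x}$ are classical if and only if no non-zero one lies in the image of $\theta$.
\end{bigtheo}

Theorem \ref{ball} is the same statement for compact ball quotients of any dimension. One would like to remove the irreducibility hypothesis. This is impossible, already at the first slope not covered by \cite{BP}.

\begin{bigtheo}
For $p=11$ there are infinitely many regular weights $(k_1,k_2)$ carrying an overconvergent Siegel cuspidal eigenform of slope $k_2-2$ which has no companion, and so is not in the image of $\theta$, but is not classical. Its eigenvalues are not those of any classical cusp form of that weight.
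\end{bigtheo}

These forms come from non-holomorphic Yoshida lifts. That endoscopy creates non-classical eigenforms was found for $SL_2$ by Ludwig \cite{Lu}; see also \cite{JL}.

\begin{rema}
Theorem \ref{compare} gives \eqref{star} with a correction term for every variety considered in \cite{Bi} and every $x$. We do not prove the theorem on $\theta$ in genus $g\geq3$ or at Iwahori level, and we do not treat infinite slope.
\end{rema}

\begin{rema}
The statements involving Galois representations, and the counterexample, use the endoscopic classification \cite{Ar,GT,KMSW}. The last ingredients of its proof are in the preprints \cite{AGIKMS,HD}. Theorem \ref{compare} and case (b) are independent of it.
\end{rema}

Section \ref{prelim} deals with limits of systems of eigenvalues. Section \ref{setup} introduces the varieties and recalls the small slope theorem. Section \ref{main} proves the general comparison. Sections \ref{typeC} and \ref{typeA} apply it in types (C) and (A).

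\section{Preliminaries}\label{prelim}

Fix a large enough finite extension $L$ of $\Q_p$ and an isomorphism $\Qb\simeq\C$. We normalize $v(p)=1$ and $|p|=p^{-1}$.

\subsection{Spectra}

Let $\cH$ be a countable commutative ring and $U\in\cH$. A \emph{system} is a homomorphism $x:\cH\to\Qb$ with $x(U)\neq0$. Its \emph{$U$-slope} is $v(x(U))$. We say that $x$ is the \emph{limit} of systems $x_j$ if the $x_j$ take values in a common finite extension of $L$ and $x_j(h)\to x(h)$ for every $h$.

\begin{defi}
A \emph{spectrum} is a $\mathrm{Gal}(\Qb/L)$-invariant function $n$ from systems to $\Z$ such that:
\begin{itemize}
\item[(i)] for each $\sigma$, the sum of the $|n(x)|$ over the systems of $U$-slope $\leq\sigma$ is finite;
\item[(ii)] for each $h\in\cH$ there is a $k$ such that $x(hU^k)$ is bounded on the support of $n$.
\end{itemize}
For $k$ large, put $\tr(hU^k|n)=\sum_xn(x)x(hU^k)$. A sequence of spectra $(n_j)$ is \emph{bounded} if (i) and (ii) hold uniformly in $j$. It \emph{converges} to $n$ if it is bounded and $\tr(hU^k|n_j)\to\tr(hU^k|n)$ for each $h$ and all large $k$.
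\end{defi}

\begin{prop}\label{traces}
\textup{(1)} A spectrum is determined by its traces.

\textup{(2)} A bounded sequence $(n_j)$ whose traces converge has a limit $n$. If $n(x)>0$, then along a subsequence $x$ is a limit of systems $x_j$ with $n_j(x_j)>0$. The same holds for negative values.
\end{prop}

\begin{proof}
(1) Let $n\neq0$, and let $x$ have minimal $U$-slope in its support. Choose $h\in\cH\otimes\Qb$ with $x(h)=1$ and killed by the other systems of that $U$-slope in the support. Then $x(U)^{-k}\tr(hU^k|n)$ tends to $n(x)\neq0$.

(2) We treat the positive and negative parts separately. It is enough to show that a bounded sequence of non-negative spectra has a subsequence converging to a non-negative spectrum supported on limits of points of the supports.

List the support of $n_j$ with multiplicities as $x_{j,1},x_{j,2},\dots$, by increasing $U$-slope, giving missing terms infinite $U$-slope. After a diagonal extraction, for each $i$ the $U$-slope of $x_{j,i}$ either tends to infinity or is bounded. In the second case the Galois orbits of the $x_{j,i}$ have bounded size by (i), so their values lie in one finite extension. By (ii) the $x_{j,i}(h)$ are bounded. After a second extraction, $x_{j,i}$ has a limit $x_i$.

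By (i), the $U$-slope of $x_{j,i}$ tends to infinity with $i$, uniformly in $j$. So the traces converge to those of $n=\sum_i[x_i]$. This function satisfies (i) and (ii). It is Galois invariant by the argument of (1), since its traces lie in $L$.
\end{proof}

Let $N$ be an $\cH\otimes L$-module which is finite-dimensional, or is a space of overconvergent forms on which $U$ is compact. The localization $N_x$ of $N\otimes\Qb$ at $x$ is its generalized eigenspace, and is finite-dimensional \cite{Se}. We put $[N](x)=\dim N_x$. The trace of a compact operator is the sum of its eigenvalues, so $\tr(hU^k|[N])$ is the usual trace for $k$ large. The next lemma will be used to check (i).

\begin{lemm}\label{rank}
Let $A$ be an operator of norm $\leq C$ on a Banach space over $L$, at distance $\leq\epsilon\leq C$ from an operator of rank $\leq R$. If $A$ has $q$ eigenvalues of absolute value $\geq p\epsilon$, counted with multiplicity, then $p^q\leq(C/\epsilon)^R$.
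\end{lemm}

\begin{proof}
We have $(p\epsilon)^q\leq\|\wedge^qA\|\leq\max_{i\leq R}C^i\epsilon^{q-i}$.
\end{proof}

\subsection{Limits of Galois representations}

\begin{lemm}\label{galois}
Let $\rho_j$ be semisimple $p$-adic Galois representations of a number field. Suppose that they have the same dimension, are unramified outside a fixed finite set, and have traces in a fixed finite extension of $\Q_p$. Then, along a subsequence and in suitable bases, each irreducible summand of $\rho_j$ converges uniformly to a continuous representation.
\end{lemm}

\begin{proof}
The fields of traces of the summands have bounded degree, and their Schur indices are bounded. So all the summands can be realized over the integers of one finite extension of $\Q_p$. By Hermite's theorem, they have only finitely many reductions modulo each power of $p$. A diagonal extraction concludes.
\end{proof}

\section{Shimura varieties and modular forms}\label{setup}

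\subsection{The moduli space}

Consider a PEL datum of type (A) or (C), with simple algebra $B$, centre $F$, lattice $\Lambda$ and similitude group $G$. Let $G_1\subset G$ be the isometry group. As in \cite{Bi}, we assume that $B\otimes\Q_p$ is a product of matrix algebras over unramified extensions, that $\Lambda$ is self-dual at $p$ and stable under an order maximal at $p$, and that the ordinary locus is non-empty.

The ordinary $p$-divisible group gives a decomposition $\Lambda\otimes\Z_p=\Lambda^m\oplus\Lambda^e$ into multiplicative and \'etale parts. Let $P\subset G_{\Z_p}$ be the stabilizer of $\Lambda^m$, and $M$ that of the decomposition. Choose a Borel subgroup in $P$ with maximal torus $T\subset M$. We call \emph{positive} the roots which do \emph{not} occur in this Borel subgroup.

Let $\varrho$ be half the sum of the positive roots, $\Phi_n$ the set of positive roots outside $M$, and $\delta$ the sum of the roots in $\Phi_n$. Let $W^M$ be the set of elements $w$ of the absolute Weyl group such that $w\varrho$ is dominant for $M$. Put
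\[c=|W^M|,\qquad w\bullet\kappa=w(\kappa-\delta+\varrho)-\varrho+\delta.\]

Let $K^p$ be a neat tame level. Let $K_p$ be either the Iwahori subgroup or the parahoric subgroup attached to $P$. We write $X$ for the moduli space of level $K^pK_p$ over $L$, and $d=|\Phi_n|>0$ for its dimension.

\subsection{Hecke operators}

Let $T^+$ be the monoid of the elements $t=\mu(p)$, with $\mu$ a cocharacter of $T$ over $\Q_p$, such that $|\alpha(t)|\geq1$ for all positive roots $\alpha$. At parahoric level we also require $t$ to be central in $M$. The operators $U_t=[K_ptK_p]$ satisfy $U_tU_{t'}=U_{tt'}$.

Let $z\in T^+$ act by $1$ on $\Lambda^m$ and by $p^{-1}$ on $\Lambda^e$. The usual operator is $U_p=p^{-d}U_z$. We put $t_0=pz^2\in G_1(\Q_p)$ and $U=U_{t_0}$. Finite slope for $U$ and for $U_p$ mean the same thing.

The ring $\cH$ is generated by the $U_t$ and by the spherical Hecke operators outside a finite set of primes containing $p$. We call the latter operators \emph{tame}. We use either all these double cosets, and speak of the \emph{operators of $G$}, or only those of elements of $G_1$, and speak of the \emph{operators of $G_1$}. Section \ref{main} holds for both choices.

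\subsection{Classical and overconvergent forms}

A \emph{weight} is a character $\lambda$ of $T$ which is dominant for $M$. It defines a Hecke equivariant bundle $\omega^\lambda$, with the convention that $\Lambda^m$ corresponds to the Lie algebra of the universal abelian scheme. Thus $\omega^\delta=\Omega^d_X$. Twisting $\lambda$ by the similitude character only rescales the Hecke operators. The normalization of \cite{Bi} is $\lambda(z)=1$.

Let $\chi=\det(\Lambda^m)^{-1}$ be the weight of $\det\omega$. It is orthogonal to the roots of $M$ and pairs positively with those of $\Phi_n$. For $w$ outside the Weyl group of $M$ and $t\in t_0T^+$, we have
\begin{equation}\label{gap}
|(w\chi)(t)|<|\chi(t)|.
\end{equation}
Indeed $\chi-w\chi$ is a non-zero sum of positive roots. It is not orthogonal to $\chi$, because $w\chi$ and $\chi$ have the same length. So it involves a root $\alpha\in\Phi_n$, and $|\alpha(t_0)|=p^2$.

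Let $H^i(\lambda)$ be the cohomology of the canonical extension of $\omega^\lambda$ to a smooth toroidal compactification, and $S_\lambda\subset H^0(\lambda)$ the space of cusp forms. Taking the colimit over strict neighbourhoods of the ordinary multiplicative locus gives $H^i(\lambda)^\dagger$ and $S^\dagger_\lambda\supset S_\lambda$. For a Hecke module $N$, let $N\{m\}$ be the module obtained by multiplying each $U_t$ by $\chi(t)^{-m}$.

We use the small slope theorem only in the following qualitative form.

\begin{theo}[\cite{BP}, \S1.3; compare \cite{Bi,BPS} in degree zero]\label{small}
Fix a weight $\lambda$ and a real number $\sigma$. For $m$ large, the maps
\[H^i(\lambda+m\chi)\{m\}\to H^i(\lambda+m\chi)^\dagger\{m\},\qquad S_{\lambda+m\chi}\{m\}\to S^\dagger_{\lambda+m\chi}\{m\}\]
are isomorphisms on the parts of $U$-slope $\leq\sigma$.
\end{theo}

In \cite{BP} the isomorphism is stated at Iwahori level, on the ``strongly small slope'' part of the space where all the $U_t$ are invertible. After our twist, the bounds which define this part grow linearly in $m$ at $t_0$, by \eqref{gap}. Moreover, all the $U_t$ are invertible where $U$ is. Indeed the double cosets of the contracting elements of $M(\Q_p)$ act, and after inverting $U$ they generate the Iwahori--Hecke algebra of $M(\Q_p)$. The parahoric case is a direct summand of the Iwahori case.

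A weight $\kappa$ is \emph{regular} if $\kappa-\delta$ is dominant for $G$. We then write $V_\kappa$ for the representation of highest weight $\kappa-\delta$, and for the associated local system on $X(\C)$. Its logarithmic de Rham complex is Hecke equivariantly quasi-isomorphic to the dual BGG complex $\mathcal K^\bullet$, where
\[\mathcal K^{d-i}=\bigoplus_{w\in W^M,\ \ell(w)=i}\omega^{w\bullet\kappa},\]
and the resulting spectral sequence degenerates \cite{FC,LP,HZ}. In particular $H^i(\kappa)$ is the last step of the Hodge filtration of $H^{d+i}(X,V_\kappa)$, and $S_\kappa$ is the last step of that of $H^d_c(X,V_\kappa)$. We denote the differential $\mathcal K^{d-1}\to\mathcal K^d$ by $\theta$.

\section{Comparison of classical and overconvergent forms}\label{main}

From now on, $m$ runs through the sequence $j!$, with $j$ large.

\subsection{Limits of modular forms}

\begin{prop}\label{limforms}
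For every weight $\lambda$, the spectra $[H^i(\lambda+m\chi)^\dagger\{m\}]$ converge to $[H^i(\lambda)^\dagger]$, and the spectra $[S^\dagger_{\lambda+m\chi}\{m\}]$ converge to $[S^\dagger_\lambda]$.
\end{prop}

\begin{proof}
Let $E$ be a section of $(\det\omega)^e$ on the minimal compactification of level prime to $p$ which lifts a power of the Hasse invariant. For $r<1$ close to $1$, let $\cX(r)$ be the locus in the toroidal compactification of $X$ where $|E|\geq r$ and the level subgroup attached to $P$ is the canonical subgroup. These loci are cofinal among strict neighbourhoods, and each is proper over an affinoid. So $N_r=H^i(\cX(r),\omega^\lambda)$ is a Banach space. The correspondence $U$ strictly contracts the $\cX(r)$ towards the ordinary locus. It is therefore compact on $N_r$, with finite slope part independent of $r$. Multiplication by $E^{m/e}$ identifies $N_r$ with the same space in weight $\lambda+m\chi$.

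Let $h$ be a double coset with component $U_t$ at $p$. Let $p_1,p_2$ be the projections of its correspondence and $\pi$ the universal quasi-isogeny. Transported to $N_r$, the twisted action of $h$ in weight $\lambda+m\chi$ is
\[f\longmapsto\mathrm{Tr}_{p_1}\bigl(u_h^{m/e}\,\pi^*p_2^*f\bigr),\qquad u_h=\chi(t)^{-e}\,\frac{\pi^*p_2^*E}{p_1^*E}.\]
On the ordinary locus, a trivialization of the multiplicative part of the $p$-divisible group gives a generator $\eta$ of $\det\omega$, unique up to $\Z_p^\times$. The Hasse invariant is $\eta^{p-1}$, and $\pi^*p_2^*\eta\in\chi(t)\Z_p^\times\, p_1^*\eta$. Hence $u_h\equiv1$ modulo a uniformizer of $L$ on that locus. So $\sup|u_h-1|<1$ above $\cX(r)$ for $r$ close to $1$, and there $u_h^{m/e}\to1$ uniformly.

Fix $r_0$ for which this holds for $U$. Given $h$, choose $r_1\geq r_0$ for which it holds for $h$ and such that $h$ sends $\cX(r_1)$ into $\cX(r_0)$. For $k$ large, $U^k$ sends $\cX(r_0)$ into $\cX(r_1)$. The transported operators $U$ and $hU^k$ on $N_{r_0}$ therefore converge in norm to the operators of weight $\lambda$. This gives (ii) uniformly and the convergence of traces. Lemma \ref{rank} gives (i) uniformly. The same proof applies to cusp forms.
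\end{proof}

\begin{coro}\label{limclass}
The spectra $[S_{\lambda+m\chi}\{m\}]$ converge to $[S^\dagger_\lambda]$. Every system occurring in $H^i(\lambda)^\dagger$, or in $H^0(\lambda)^\dagger/S^\dagger_\lambda$, is a limit of systems occurring in the corresponding classical spaces of weights $\lambda+m\chi$, twisted by $\{m\}$.
\end{coro}

\begin{proof}
The spectra of $(S^\dagger_{\lambda+m\chi}/S_{\lambda+m\chi})\{m\}$ form a bounded sequence. Their least $U$-slope tends to infinity by Theorem \ref{small}, so they converge to zero. The second assertion follows from Propositions \ref{traces} and \ref{limforms} and Theorem \ref{small}.
\end{proof}

\subsection{Limits of Betti cohomology}

For $\kappa$ regular, put $\beta_\kappa=\sum_i(-1)^{d-i}[H^i(X,V_\kappa)]$.

\begin{prop}\label{betti}
For every weight $\lambda$, the spectra $\beta_{\lambda+m\chi}\{m\}$ converge to a spectrum $\beta^\dagger_\lambda$. For $\kappa$ regular,
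\[\beta_\kappa=\sum_{w\in W^M}(-1)^{\ell(w)}\beta^\dagger_{w\bullet\kappa}.\]
Every system $x$ in the support of $\beta^\dagger_\lambda$ or of $[S^\dagger_\lambda]$ satisfies
\begin{equation}\label{integral}
|x(U_t)|\leq|(\lambda-\delta)(t)|\qquad\text{for all }U_t\in\cH.
\end{equation}
\end{prop}

\begin{proof}
A triangulation of the Borel--Serre compactification gives a bounded complex $C_\bullet$ of finite free $\Z[K_p]$-modules such that $\mathrm{Hom}_{K_p}(C_\bullet,V)$ computes $H^*(X,V)$. A double coset with component $U_t$ at $p$ acts on these cochains by matrices with entries in $\Z[K_ptK_p]$ which do not depend on $V$ (see \cite[\S2.1]{Ha} or \cite[\S4.2]{Ur}).

\emph{Step 1: boundedness.} Give $V_{\lambda+m\chi}$ the norm defined by a $G(\mathcal O_L)$-stable lattice which is the sum of its weight spaces. For $\gamma\in K_ptK_p$, the operator $\chi(t)^{-m}\gamma$ has norm $|(\lambda-\delta)(t)|$. This proves (ii) uniformly, and proves \eqref{integral} for the systems of $H^*(X,V_{\lambda+m\chi})\{m\}$.

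Consider the weight spaces reached from the highest weight by subtracting roots of $M$ and at most $q$ roots of $\Phi_n$. By the Poincar\'e--Birkhoff--Witt theorem, their sum has dimension at most $\binom{d+q}{d}\operatorname{rk}\omega^\lambda$. On the other weight spaces, $\chi(t_0)^{-m}t_0$ has norm at most $p^{-2q}|(\lambda-\delta)(t_0)|$. So on cochains the twisted operator $U$ is approximated, to any given precision, by operators of rank bounded independently of $m$. Lemma \ref{rank} gives (i) uniformly.

\emph{Step 2: traces.} Let $h$ be a double coset whose component at $p$ is $U_t$, with $t\in t_0T^+$. There are finitely many $\gamma\in K_ptK_p$ and integers $c_\gamma$ such that, for all regular $\kappa$,
\[\tr(h|\beta_\kappa)=\sum_\gamma c_\gamma\tr(\gamma|V_\kappa).\]
Conjugate the semisimple part of $\gamma$ to $\gamma_0\in T(\Qb)$, with $|\alpha(\gamma_0)|\geq1$ for all positive $\alpha$. Since $\gamma^k\in K_pt^kK_p$ for all $k\geq1$, the elements $\gamma$ and $t$ have the same spectral radius in every irreducible representation. Hence $|\nu(\gamma_0)|=|\nu(t)|$ for all dominant $\nu$, and so for all characters $\nu$.

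Let $\mathrm{ch}_\nu$ be the character of the representation of $M$ of highest weight $\nu$, and put
\[\Theta_\lambda(\gamma_0)=\frac{\mathrm{ch}_{\lambda-\delta}(\gamma_0)}{\prod_{\alpha\in\Phi_n}(1-\alpha(\gamma_0)^{-1})}.\]
The denominator is a unit, so $|\Theta_\lambda(\gamma_0)|\leq|(\lambda-\delta)(t)|$. The Weyl character formula reads
\begin{equation}\label{weyl}
\tr(\gamma|V_\kappa)=\sum_{w\in W^M}(-1)^{\ell(w)}\Theta_{w\bullet\kappa}(\gamma_0).
\end{equation}
Take $\kappa=\lambda+m\chi$ and divide by $\chi(t)^m$. Since $w\bullet\kappa=w\bullet\lambda+m\,w\chi$, the terms with $w\neq1$ tend to zero by \eqref{gap}. The remaining term is $(\chi(\gamma_0)/\chi(t))^m\Theta_\lambda(\gamma_0)$. It tends to $\Theta_\lambda(\gamma_0)$, because $\chi(\gamma_0)/\chi(t)$ is a unit of $\Qb$ and $m=j!$.

By Proposition \ref{traces}, the limit $\beta^\dagger_\lambda$ exists, and $\tr(h|\beta^\dagger_\lambda)=\sum_\gamma c_\gamma\Theta_\lambda(\gamma_0)$. Formula \eqref{weyl} now shows that the two sides of the asserted identity have the same traces. Finally \eqref{integral} passes to the limit. For $S^\dagger_\lambda$ we use Corollary \ref{limclass} and the inclusion $S_{\lambda+m\chi}\subset H^d(X,V_{\lambda+m\chi})$.
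\end{proof}

\subsection{The comparison theorem}

For $\kappa$ regular, put $\varepsilon_\kappa=\beta_\kappa-c[S_\kappa]$. This spectrum involves only classical automorphic forms.

\begin{theo}\label{compare}
For every weight $\lambda$, the spectra $\varepsilon_{\lambda+m\chi}\{m\}$ converge to $\varepsilon^\dagger_\lambda=\beta^\dagger_\lambda-c[S^\dagger_\lambda]$. For $\kappa$ regular,
\[c\Bigl(\sum_{w\in W^M}(-1)^{\ell(w)}[S^\dagger_{w\bullet\kappa}]-[S_\kappa]\Bigr)=\varepsilon_\kappa-\sum_{w\in W^M}(-1)^{\ell(w)}\varepsilon^\dagger_{w\bullet\kappa}.\]
In particular \eqref{star} holds at $x$ if $\varepsilon_\kappa(x)=0$ and $x$ is not a limit of systems in the supports of the $\varepsilon_{w\bullet\kappa+m\chi}\{m\}$.
\end{theo}

\begin{proof}
The convergence follows from Corollary \ref{limclass} and Proposition \ref{betti}. Substituting $\beta=\varepsilon+c[S]$ on both sides of the identity of that proposition gives the formula. The last assertion follows from Proposition \ref{traces}(2).
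\end{proof}

Let us relate companions to slopes. For a prime $\pi_i$ above $p$ of the maximal totally real subfield of $F$, let $t_i\in G_1(\Q_p)$ be equal to $t_0$ at $\pi_i$ and to $1$ elsewhere. The operator $U_{t_i}$ is a canonical substitute for the square of the operator $U_{p,i}$ of \cite{Bi}. The slope of $x$ at $\pi_i$, in weight $\kappa$ and normalized as there, is
\[h_i=\tfrac12\bigl(v(x(U_{t_i}))-v((\kappa-\delta)(t_i))\bigr).\]

\begin{prop}\label{slope}
If $x$ has a companion, there are a prime $\pi_i$ and an indefinite place above it at which $h_i\geq k_g-g$ in type (C), and $h_i\geq k_a+l_b-(a+b)+1$ in type (A).
\end{prop}

\begin{proof}
An element $w\neq1$ of $W^M$ is greater than or equal to $s_\alpha$ in the Bruhat order, for some simple root $\alpha\in\Phi_n$. So $\kappa-w\bullet\kappa$ is $\langle\kappa-\delta+\varrho,\alpha^\vee\rangle\alpha$ plus a sum of positive roots. This coefficient is the stated bound at the place of $\alpha$. If that place is above $\pi_i$, then $|\alpha(t_i)|=p^2$. Now apply \eqref{integral} to $\lambda=w\bullet\kappa$.
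\end{proof}

\subsection{The operator $\theta$}

Let $Y$ be the special fibre of the moduli space of level prime to $p$, $Y^\ord$ its ordinary locus, and $Z$ the reduced complement. Let $\cV$ be the overconvergent isocrystal on $Y$ attached to $V_\kappa$. The residues of the connection along the toroidal boundary are nilpotent, so logarithmic de Rham complexes compute rigid cohomology \cite[\S1.1]{CT}. In particular $H^*_\rig(Y,\cV)$ is the cohomology of $V_\kappa$ in level prime to $p$, compatibly with tame operators.

\begin{prop}\label{theta}
Suppose that $K_p$ is the parahoric subgroup attached to $P$. Let $x$ be a system satisfying \eqref{star}, and $y$ its restriction to the tame operators. Assume that:
\begin{itemize}
\item[(1)] for all $w\in W^M$, we have $H^0(w\bullet\kappa)^\dagger_x=S^\dagger_{w\bullet\kappa,x}$ and $H^i(w\bullet\kappa)^\dagger_x=0$ for $i>0$;
\item[(2)] $H^i_\rig(Y^\ord,\cV)_y=0$ for $i<d$.
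\end{itemize}
Then
\begin{equation}\label{thetaeq}
\dim S^\dagger_{\kappa,x}/S_{\kappa,x}=\dim\theta\Bigl(\bigoplus_{\ell(w)=1}S^\dagger_{w\bullet\kappa,x}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
The canonical subgroup identifies the $\cX(r)$ with strict neighbourhoods of the ordinary locus in level prime to $p$. Hence $\varinjlim_r\mathbb H^i(\cX(r),\mathcal K^\bullet)=H^i_\rig(Y^\ord,\cV)$. Localize the hypercohomology spectral sequence at $x$. By (1), it reduces to the complex of the finite-dimensional spaces $S^\dagger_{w\bullet\kappa,x}$. By (2), this complex is exact except at its last term. The cokernel of $\theta$ on it therefore has dimension equal to the right side of \eqref{star}, that is, to $\dim S_{\kappa,x}$.
\end{proof}

As localization is exact, the space on the right of \eqref{thetaeq} is the intersection of $S^\dagger_{\kappa,x}$ with the whole image of $\theta$.

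\section{The case of Shimura varieties of type (C)}\label{typeC}

\subsection{Classicality}

We take $B=F$ totally real, so that $G_1=\mathrm{Res}_{F/\Q}Sp_{2g}$. We use the operators of $G_1$ and the standard Galois representations, of dimension $2g+1$. When $G=GSp_4$ over $\Q$, we may instead use the operators of $G$ and the spin representations, of dimension $4$. A semisimple Galois representation $\rho_x$ is \emph{attached} to $x$ if its Frobenius traces at the good places are the eigenvalues under $x$ of the corresponding tame operators.

\begin{defi}
A system $x$ is \emph{balanced} in the regular weight $\kappa$ if $H^i_c(X,V_\kappa)_x\to H^i(X,V_\kappa)_x$ is bijective for all $i$, these spaces vanish for $i\neq d$, and $\dim H^d(X,V_\kappa)_x=c\dim S_{\kappa,x}$.
\end{defi}

For such a system, $\varepsilon_\kappa(x)=0$, $H^0(\kappa)_x=S_{\kappa,x}$, and $H^i(\kappa)_x=0$ for $i>0$. The following proposition collects consequences of the endoscopic classification.

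\begin{prop}\label{arthur}
Every system $x$ occurring in $H^*(X,V_\kappa)$ or $H^*_c(X,V_\kappa)$ has an attached representation $\rho_x$. If $x$ is not balanced, $\rho_x$ is reducible. The same holds for systems of the tame operators in level prime to $p$.

For $GSp_4$, suppose that $x$ is not balanced. Then $\rho_x$ has a summand of dimension one, or is the sum of two representations which are twists of each other, or $x$ is of Yoshida type and occurs only in degree $3$.
\end{prop}

\begin{proof}
The variety $X(\C)$ is a finite union of adelic quotients of $G_1$, each stable under the operators of $G_1$. We may therefore use the automorphic representations of the group whose operators are considered.

The cohomology of the Borel--Serre boundary is built from parabolic inductions of the cohomology of proper Levi subgroups, with algebraic coefficients. If the tame part of $x$ occurs there, $\rho_x$ exists and is a non-trivial direct sum. This follows from \cite{HLTT,Sc} for the linear factors and from induction on the rank for the remaining factor.

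Otherwise $H^*_c(X,V_\kappa)_x=H^*(X,V_\kappa)_x$, and this space comes from the discrete spectrum. By \cite[Theorem 1.5.2]{Ar}, or \cite{GT} for $GSp_4$, the system determines a parameter $\boxplus_i\Pi_i[d_i]$, with $\Pi_i$ cuspidal on a general linear group. The corresponding sum of twists of the Galois representations of the $\Pi_i$ is attached to $x$. It is reducible unless the parameter is a single cuspidal $\Pi$.

For a single cuspidal $\Pi$, the multiplicity formula imposes no condition, so every member of the global packet occurs once. The component $\Pi_\infty$ is essentially tempered by Clozel's purity lemma. So the archimedean packet is the discrete series packet of $V_\kappa$, and the members of the global packet are cuspidal. The relative Lie algebra cohomology of the archimedean packet lies in degree $d$ and has total dimension $c$, with one line for each $w\in W^M$. The line $w=1$ gives $S_\kappa$. Thus $x$ is balanced.

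For $GSp_4$, the boundary systems and the remaining parameters other than those of Yoshida type give representations of the first two shapes listed. A parameter of Yoshida type has the discrete series packet at infinity.
\end{proof}

By Corollary \ref{limclass} and Lemma \ref{galois}, every system occurring in some $S^\dagger_\lambda$ has an attached representation. By the same lemma and Chebotarev's theorem, the representation attached to a limit of non-balanced systems is reducible. The twists $\{m\}$ play no role here, since they do not affect tame operators.

\begin{theo}\label{theoC}
Let $X$ be a Hilbert--Siegel variety, $\kappa$ a regular weight, and $x$ a system with $\rho_x$ irreducible. Then \eqref{star} holds. If $x$ has no companion, then $S^\dagger_{\kappa,x}=S_{\kappa,x}$.
\end{theo}

\begin{proof}
Proposition \ref{arthur} gives $\varepsilon_\kappa(x)=0$, and $x$ is not a limit of non-balanced systems. So Theorem \ref{compare} gives \eqref{star}. Without companions, it says that the subspace $S_{\kappa,x}$ of $S^\dagger_{\kappa,x}$ has full dimension.
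\end{proof}

\subsection{The operator $\theta$ in genus two}

In the rest of this section $G=GSp_4$ over $\Q$. We write $s$ for the element of length one of $W^M$.

Let $\overline Y$ and $Y^*$ be the toroidal and minimal compactifications of $Y$, and $\overline Z$ and $Z^*$ the closures of $Z$ in them. We recall the geometry of these surfaces (see \cite{Kob} and \cite{FC}).
\begin{itemize}
\item The complement $Z^\circ\subset Z$ of the finitely many superspecial points is smooth. At a superspecial point the tangent cone is $t_{11}t_{22}=t_{12}^2$. Such a singularity is resolved by one smooth rational curve, so $Z$ is a rational homology manifold.
\item The open set $Y^*\setminus Z^*$ is affine, and $Z^*\setminus Z$ is finite.
\item Near a boundary point of $\overline Z$, the variety $\overline Y$ is \'etale locally smooth over a modular curve, with boundary a relative normal crossings divisor. There $\overline Z$ is the fibre over a supersingular point.
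\end{itemize}

\begin{lemm}\label{lefschetz}
We have $H^1_\rig(Z^\circ,\cV)=0$, and restriction $H^0_\rig(Y,\cV)\to H^0_\rig(Z^\circ,\cV)$ is bijective.
\end{lemm}

\begin{proof}
We first treat the $\ell$-adic sheaf $V$ attached to $V_\kappa$, over $\overline{\mathbb F}_p$ and with $\ell\neq p$. Let $j:Y\to\overline Y$ and $\iota:\overline Z\to\overline Y$ be the inclusions. The monodromy along the boundary is unipotent, hence tame. So $j_!V^\vee$ is locally acyclic over the modular curve in the charts above, and $\iota^!j_!V^\vee$ vanishes at the boundary. Since $Z$ is a rational homology manifold, we obtain
\[H^{i+2}_{\overline Z}(\overline Y,j_!V^\vee)\simeq H^i_c(Z,V^\vee)(-1).\]
The direct image of $j_!V^\vee$ on $Y^*$ is the extension by zero of $V^\vee$. By Artin's vanishing theorem on $Y^*\setminus Z^*$, we have $H^i(\overline Y\setminus\overline Z,j_!V^\vee)=0$ for $i>3$. Hence $H^i_c(Z,V^\vee)(-1)\simeq H^{i+2}_c(Y,V^\vee)$ for $i=3,4$. In these degrees we may replace $Z$ by $Z^\circ$. Poincar\'e duality then gives
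\[\dim H^i(Z^\circ,V)=\dim H^i(Y,V)\qquad(i=0,1).\]
The group $H^1(Y,V)$ is zero. Indeed it can be computed over $\C$, and arithmetic subgroups of $Sp_4(\Q)$ have no $H^1$ with algebraic coefficients \cite[\S16]{BMS}.

We now pass to rigid cohomology. The sheaf $V^\vee$ and the $F$-isocrystal $\cV^\vee$ have the same local $L$-factors and are pure of the same weight $n$. The surface $Z^*$ is proper and $Z^*\setminus Z^\circ$ is finite. So in degrees $0$ and $1$ the cohomology of $Z^\circ$ is the intersection cohomology of $Z^*$, which is pure. This is due to Deligne and Gabber in the $\ell$-adic theory, and is the main theorem of \cite{AC} in the $p$-adic theory. In both theories, $H^i_c(Z^\circ)$ with the dual coefficients is therefore pure of weight $n+i$ for $i=3,4$, and has weights $\leq n+2$ for $i\leq2$. Its dimensions for $i=3,4$ can thus be read from the $L$-function, and are the same in the two theories.

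By duality \cite{Ke}, $H^1_\rig(Z^\circ,\cV)=0$, and the two spaces $H^0_\rig$ of the statement have equal dimension. The map between them is injective, since $Z^\circ$ meets every connected component of $Y$.
\end{proof}

\begin{theo}\label{genus2}
Let $K_p$ be the Siegel parahoric subgroup, $k_1\geq k_2\geq3$, and $x$ a system with $\rho_x$ irreducible. Then $\dim S^\dagger_{\kappa,x}/S_{\kappa,x}=\dim\theta(S^\dagger_{s\bullet\kappa,x})$.
\end{theo}

\begin{proof}
We apply Proposition \ref{theta}. Formula \eqref{star} holds by Theorem \ref{theoC}. Condition (1) follows from Corollary \ref{limclass}, as $x$ is not a limit of non-balanced systems. For $i\leq2$, excision and duality \cite{Ke} give an exact sequence
\[H^i_\rig(Y,\cV)\to H^i_\rig(Y^\ord,\cV)\to H^{i-1}_\rig(Z^\circ,\cV),\]
equivariant for tame operators. The tame part $y$ of $x$ does not occur in $H^i_\rig(Y,\cV)$ for $i\leq2$, by Proposition \ref{arthur}. By Lemma \ref{lefschetz} it does not occur on the right either. This is condition (2).
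\end{proof}

\subsection{An endoscopic counterexample}

We work at Iwahori level, with the operators of $G$ and a fixed neat $K^p\subset G(\widehat\Z^p)$.

Let $f,f'$ be cuspidal newforms with the same character and of weights $k>k'\geq2$. Put $\kappa=(k_1,k_2)=(\frac{k+k'}2,\frac{k-k'}2+2)$, normalized by $\kappa(z)=1$. The Yoshida packet of $(f,f')$ has Galois representation $\rho_f\oplus\rho_{f'}(2-k_2)$. We use the following facts \cite{GT,We}.
\begin{itemize}
\item The member which is generic at all places is cuspidal automorphic and contributes to $H^3$ with coefficients in $V_\kappa$.
\item A holomorphic member can be automorphic only if $f$ and $f'$ are both in the discrete series at some finite place. So there is none when $f$ and $f'$ have level one.
\item On Iwahori invariants, an eigenvalue of $U_p$ is a Frobenius eigenvalue of $f$ at $p$, or $p^{k_2-2}$ times one of $f'$.
\end{itemize}

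Take $p=11$. Ramanujan's form $\Delta$ is ordinary at $p$. Its Hida family contains one ordinary eigenform $f_k$ of level one in each weight $k\geq12$ with $k\equiv2\pmod{10}$. For $n\geq0$, set
\[k=12+20\cdot11^n,\qquad(f,f')=(f_k,f_{22}),\qquad\kappa=(17+10\cdot11^n,\ 10\cdot11^n-3).\]
The component at $p$ of the generic member is an irreducible unramified principal series. Its Frobenius eigenvalues have valuations $0$, $k_2-2$, $k_1-1$ and $k_1+k_2-3$. Its eight refinements are thus indexed by the Weyl group, the one indexed by $w$ having eigenvalues of absolute value $|(w\bullet\kappa-\delta)(t)|$. Let $x$ be the system given by $w=s$. Then $v(x(U_p))=k_2-2$, and $x$ is ordinary when regarded in weight $s\bullet\kappa$.

\begin{theo}\label{counter}
For $n$ large, $x$ has no companion and $S_{\kappa,x}=0$, but $S^\dagger_{\kappa,x}\neq0$.
\end{theo}

\begin{proof}
The facts above give $S_{\kappa,x}=0$ and $\varepsilon_\kappa(x)>0$.

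\emph{Step 1: there is no companion.} If $\ell(w)\geq2$, then $v((w\bullet\kappa)(z))\geq k_1-1>k_2-2$. By \eqref{integral}, both $[S^\dagger_{w\bullet\kappa}]$ and $\beta^\dagger_{w\bullet\kappa}$ vanish at $x$.

Suppose that $S^\dagger_{s\bullet\kappa,x}\neq0$ for infinitely many $n$. After a twist by the similitude character, we get ordinary points of the cuspidal eigenvariety of \cite{AIP}. Their weights are $(17+10\cdot11^n,7-10\cdot11^n)$, and their Galois representations are $\rho_{f_{22}}\oplus\rho_{f_k}(k_2-2)$. These weights tend to $(17,7)$. The ordinary part of the eigenvariety is finite over weight space, and its points of weight $(17,7)$ are classical \cite{AIP}. A subsequence therefore converges to a holomorphic cusp form with Galois representation $\rho_{f_{22}}\oplus\rho_{f_{12}}(-5)$. It lies in the Yoshida packet of the level one forms $(f_{22},f_{12})$, which is impossible.

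Fix $n$ large. Theorem \ref{compare} now reads
\begin{equation}\label{count}
4\dim S^\dagger_{\kappa,x}=\varepsilon_\kappa(x)-\varepsilon^\dagger_\kappa(x)+\beta^\dagger_{s\bullet\kappa}(x).
\end{equation}

\emph{Step 2: $\beta^\dagger_{s\bullet\kappa}(x)\geq0$.} The representations $\rho_f$ and $\rho_{f'}$ are irreducible, and their adjoint representations have different Hodge--Tate weights. By Lemma \ref{galois} and Proposition \ref{arthur}, non-balanced systems tending to $x$ are eventually of Yoshida type and occur only in degree $3$. Balanced systems also occur only in degree $3$. So $x$ is not a limit of systems at which $\beta_{s\bullet\kappa+m\chi}\{m\}$ is negative, and Proposition \ref{traces} applies.

\emph{Step 3: $\varepsilon^\dagger_\kappa(x)=0$.} Otherwise, by the argument of Step 2, $x$ is a limit of the Yoshida systems of pairs $(\phi_j,\phi'_j)$ of weights $(k+2m,22)$ and bounded level. Their $U_p$-eigenvalues $a_j$ tend to $x(U_p)$; there is no twist, since $\chi(z)=1$. The eigenvalues coming from $\phi'_j$ have valuation at least $k_2+m-2$. If $\phi_j$ is special at $p$, those coming from $\phi_j$ have valuation at least $k/2+m-1$. So for $j$ large, $\phi_j$ is unramified at $p$ and $a_j$ is the eigenvalue of one of its refinements.

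These points of the eigencurve have bounded slope, and their weights tend to $k$. A subsequence converges to an overconvergent eigenform of weight $k$ and slope $k_2-2<k-1$ (see \cite{Co2}). It is classical by \cite{Co}. Its Galois representation is a summand of $\rho_x$ by Lemma \ref{galois}, and the Hodge--Tate weights show that it is $\rho_f$. But the refinements of $f$ have slopes $0$ and $k-1$, a contradiction.

The right side of \eqref{count} is thus positive.
\end{proof}

Any eigenvector in $S^\dagger_{\kappa,x}$ has the properties stated in the third theorem of the introduction.

\section{The case of Shimura varieties of type (A)}\label{typeA}

\subsection{Classicality}

Here $F$ is a CM field. We consider two situations.
\begin{itemize}
\item[(a)] $B=F$. We use the operators of $G_1$ and the standard Galois representations of $F$, of dimension $a+b$, matched with Hecke eigenvalues at the split places.
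\item[(b)] $B$ is a division algebra and $\Lambda\otimes\Q=B$. These are the simple varieties of \cite{Ko}, and they are proper. We use the operators of $G$.
\end{itemize}

\begin{theo}\label{theoA}
Let $\kappa$ be regular. Formula \eqref{star} holds in case \textup{(a)} if $\rho_x$ is irreducible. It holds in case \textup{(b)} for every $x$ if $k_a+l_b>a+b$ at each indefinite place. Under these hypotheses, if $x$ has no companion then $S^\dagger_{\kappa,x}=S_{\kappa,x}$.
\end{theo}

\begin{proof}
In case (a), the proofs of Proposition \ref{arthur} and Theorem \ref{theoC} apply with \cite{KMSW} in place of \cite{Ar}. They use only the decomposition of the discrete spectrum according to parameters, and the multiplicity formula for a single cuspidal $\Pi$. Both are proved there for unitary groups of hermitian spaces.

In case (b), the weights $\lambda+m\chi$ satisfy the hypothesis made on $\kappa$ when $m$ is large. By Theorem \ref{compare}, it is enough to show that $\varepsilon_\kappa=0$ for every $\kappa$ satisfying it. Put
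\[e_w=(-1)^{\ell(w)}\sum_i(-1)^i[H^i(w\bullet\kappa)].\]
The BGG complex gives $\beta_\kappa=\sum_we_w$. Up to a constant independent of $w$, the trace of $h$ on $e_w$ is the trace of $h\otimes\varphi_w$ on automorphic forms, where $\varphi_w$ is a pseudo-coefficient of the discrete series indexed by $w$ (see \cite{La}). The $\varphi_w$ have the same stable orbital integrals. For this group, the trace depends only on stable orbital integrals \cite[\S\S3--4]{Ko}. So all the $e_w$ are equal, and $\beta_\kappa=c\,e_1$.

It remains to see that $H^i(\kappa)=0$ for $i>0$. Choose a character $\chi'$ of $M$ with $\langle\chi',\alpha^\vee\rangle=1$ for all $\alpha\in\Phi_n$. The line bundle $\omega^{\chi'}$ is positive. The hypothesis says that $\nu=\kappa-\delta-\chi'$ is dominant. So $\omega^\nu$ is the last Hodge subbundle of a polarized variation of Hodge structure, and is Nakano semipositive. Nakano's vanishing theorem applies to $\omega^\kappa=\Omega^d_X\otimes\omega^\nu\otimes\omega^{\chi'}$.
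\end{proof}

\subsection{The operator $\theta$ on ball quotients}

\begin{theo}\label{ball}
Suppose that $X$ is proper, of signature $(d,1)$ at one place and definite at the others, and that $K_p$ is the parahoric subgroup attached to $P$. Let $\kappa$ be regular. In case \textup{(a)}, assume that $\rho_x$ is irreducible. In case \textup{(b)}, assume that $\kappa-\delta$ is strictly dominant and let $x$ be arbitrary. Then \eqref{thetaeq} holds. In particular, all forms in $S^\dagger_{\kappa,x}$ are classical if and only if no non-zero one lies in the image of $\theta$.
\end{theo}

\begin{proof}
We apply Proposition \ref{theta}, formula \eqref{star} being given by Theorem \ref{theoA}. Condition (1) holds because there is no boundary and the $\cX(r)$ are affinoid.

The tame part $y$ of $x$ does not occur in $H^i_\rig(Y,\cV)$ for $i<d$. In case (a) this is the unitary form of Proposition \ref{arthur}. In case (b) these groups are zero, by the vanishing theorem of \cite{VZ} for strictly dominant highest weights.

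The divisor $Z$ is smooth. This is clear if $d=1$. If $d>1$, the deformations of a point of $Y$ are those of a one-dimensional $p$-divisible group, and $Z$ is cut out by one of the Lubin--Tate parameters \cite[\S III.4]{HT}. Since $Y^\ord$ is smooth and affine, its compactly supported cohomology vanishes in degrees $<d$. Hence $H^i_\rig(Y,\cV)\simeq H^i_\rig(Z,\cV)$ for $i\leq d-2$. The exact sequence
\[H^i_\rig(Y,\cV)\to H^i_\rig(Y^\ord,\cV)\to H^{i-1}_\rig(Z,\cV)\]
then gives condition (2).
\end{proof}

\end{document}
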